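# On the Inherent Ambiguity of Higher-Order Pushdown Languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that raising the order of a pushdown automaton does not remove ambiguity. There is an indexed language, hence a language of order 2, that is accepted by no unambiguous higher-order pushdown automaton (without collapse) of any order. Moreover, for every $d$ there is a language of order 5 that can be accepted with at most $d+1$ runs per word, but at no order with at most $d$. There is also a language of order 5 for which no bound suffices at any order. Along the way we obtain a counting theorem: the parity of the number of runs that read a prescribed sequence of visible letters is in $\oplus\mathrm P$, however many other letters these runs read.

## 1. Introduction

Parikh [19] discovered that some context-free languages have no unambiguous context-free grammar, and Maurer [16] showed that every finite degree of inherent ambiguity occurs. Above the context-free languages lie the indexed languages of Aho [2], and then the whole hierarchy of Maslov [15], defined by pushdown automata of order $k$ ($k$-PDA). Indexed languages form level 2 of this hierarchy. In general, level $k$ consists of the languages of safe grammars of order $k$ [6].

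In such a hierarchy, inherent ambiguity may be only a symptom of too low an order. An automaton of higher order can copy its data and use the copies to make its guesses mutually exclusive. Indeed, Adams, Freden, and Mishna [1] observed that a classical inherently ambiguous context-free language has an unambiguous indexed grammar, and they asked whether inherently ambiguous indexed languages exist. An example for indexed grammars alone would leave the same doubt one level higher. The general problem is therefore whether ambiguity can always be traded for order. We show that it cannot.

**Theorem 1.1.** *There is an indexed language that is not accepted by any unambiguous $k$-PDA, for any $k$. Consequently, it has no unambiguous indexed grammar, and no unambiguous safe grammar of any order.*

The language is explicit. It consists of Boolean matrices that have two vertically adjacent ones, preceded by the logarithms of their dimensions. The case $k=2$ answers the question from [1].

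Call an automaton *$d$-ambiguous* if it has at most $d$ accepting runs on every word. Our second theorem says that none of these bounds can be traded for order either.

**Theorem 1.2.** *For every $d\ge1$ there is a language that is accepted by a $(d+1)$-ambiguous $5$-PDA, but not by any $d$-ambiguous $k$-PDA, for any $k$. There is also a language accepted by a $5$-PDA, but not by any $d$-ambiguous $k$-PDA, for any $d$ and $k$.*

We follow an idea of Parys [20], who separated one collapsible automaton from deterministic automata of all orders at once. He distinguishes an input letter and calls a part of a stack *productive* if it is responsible for reading that letter. The number of productive parts is bounded by the number of such letters read, and everything else is summarized by types from a finite set. We make the same division, using logical types in place of his run descriptors. We then go one step further and *count* the ways in which the unproductive parts can be filled in. The result is Theorem 6.1, on which both theorems above rest.

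### 1.1. Related Work

Many proofs of inherent ambiguity use the fact that unambiguous context-free languages have algebraic generating functions; see Flajolet [8] and Koechlin [12]. This tool is lost already at order 2, where the generating function of an unambiguous language need not even be differentially algebraic [1]. We replace it by a complexity bound. That unambiguity lets one count words by counting runs is an old observation, used for instance by Stearns and Hunt [22].

The closest predecessor of Theorem 6.1 is due to Inaba and Maneth [10]. They proved that all languages of the hierarchy are in NP, by removing useless parts of intermediate trees in compositions of macro tree transducers. Their bound is the case $d=0$ of Theorem 6.1(a). It concerns the existence of a run, whereas we have to account for every run exactly once.

Our induction on the order uses the description of higher-order pushdown automata by interpretations and unfoldings, due to Caucal [4] and to Carayol and Wöhrle [3]. Detecting an error in a computation by comparing two positions at an exponential distance goes back to Meyer and Stockmeyer [17].

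Our theorems do not cover automata with collapse, that is, unsafe grammars. Theorem 6.1(a) is false for them, since Uezato [23] has constructed an unsafe language that is 2-EXPTIME-complete. We also do not settle whether the language in Theorem 1.1 can be taken context-free.

## 2. Preliminaries

Fix a stack alphabet $\Gamma$. A *0-stack* is a symbol of $\Gamma$, and a *$j$-stack*, for $j\ge1$, is a nonempty list of $(j-1)$-stacks, with the top on the right. The operations are:

- $\mathsf{rew}_\gamma$, of order 0, which replaces the topmost symbol by $\gamma$;
- $\mathsf{push}^j$, of order $j$, which duplicates the last element of the topmost $j$-stack;
- $\mathsf{pop}^j$, of order $j$, which removes this element, and is defined only if it is not the only one.

A *$k$-PDA* has an input alphabet $\Sigma$, a stack alphabet, and finitely many states and transitions. Some states are accepting. Each transition specifies a source state, a topmost symbol, an element of $\Sigma\cup\{\varepsilon\}$ to be read, an operation of order at most $k$, and a target state. Different transitions may carry the same data.

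A *configuration* consists of a state and a $k$-stack. The initial one has a designated state and a stack containing one designated symbol. A *run* is a finite sequence of transitions executable from the initial configuration. It is *accepting* if it ends in an accepting state. *Unambiguous* means 1-ambiguous. We write $1^n$ for the word consisting of $n$ ones.

We often describe automata by recursive programs, as in [7]. A $(k+1)$-PDA can execute finitely many mutually recursive procedures, each with a finite local state and with a $k$-stack as a parameter passed by value. To make a call, it writes the local state of the caller as a *note* on the topmost symbol and performs $\mathsf{push}^{k+1}$. (The stack alphabet gets an extra component for notes.) To return, it performs $\mathsf{pop}^{k+1}$ and reads the note. This adds no nondeterminism, so accepting runs correspond bijectively to successful executions of the program.

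### 2.1. Verifiers

A *verifier* is a deterministic Turing machine $V$ for which there is a polynomial $p$ with the following property: if $V$ accepts a pair $(x,z)$, where $z\in\{0,1\}^*$, then $|z|\le p(|x|)$ and $V$ accepts within $p(|x|)$ steps. By $\#V(x)$ we denote the number of words $z$ for which $(x,z)$ is accepted. The conditions "$\#V(x)>0$" and "$\#V(x)$ is odd" define the classes NP and $\oplus\mathrm P$ [18], respectively.

### 2.2. Graphs and Logic

A *graph* $G$ has a set of vertices, a root, a coloring of vertices by finitely many colors, and a partial function $g\mapsto g\cdot\lambda$ on vertices for every $\lambda$ in a finite set $\Lambda$ of labels. We extend the notation $g\cdot w$ to words $w\in\Lambda^*$.

A *tree* is a graph whose vertices, called nodes, form a prefix-closed subset of $\Lambda^*$, with root $\varepsilon$ and $u\cdot\lambda=u\lambda$. The subtree of $T$ rooted at $u$ is $T_u$. The *unfolding* $\mathrm{Unf}(G,g)$ is the tree of all words $w$ for which $g\cdot w$ is defined, where $w$ has the color of $g\cdot w$. We omit $g$ when it is the root.

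Formulas are in monadic second-order logic (MSO), with predicates for the edges, the colors, and the root. A *marked tree* is a tree with two distinguished sets of nodes. For a fixed number $q$, the *type* of a marked tree is the set of sentences of quantifier rank at most $q$ that it satisfies. We use two known facts.

**Fact 2.1** (composition; see [14, 21]). *There are finitely many types, and each is defined by a sentence. The type of a marked tree $T$ is a function of the color of its root, of the marks at its root, and of the tuple that gives, for every $\lambda\in\Lambda$, the type of $T_\lambda$ or says that there is no node $\lambda$.*

**Fact 2.2** (Courcelle and Walukiewicz [5]). *For every sentence $\varphi$ there is a formula $\widehat\varphi(x)$ such that, for every graph $G$ and vertex $g$, the tree $\mathrm{Unf}(G,g)$ satisfies $\varphi$ if and only if $\widehat\varphi(g)$ holds in $G$.*

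## 3. Relation between Grammars and Automata

In this section we explain why the second sentence of Theorem 1.1 follows from the first. A grammar is unambiguous if no word has two leftmost derivations. It therefore suffices to translate grammars into automata so that leftmost derivations of a word correspond bijectively to accepting runs on it.

In an *indexed grammar* every nonterminal carries a string of indices. Productions have one of three forms:

- $A\to\alpha$, which passes the string to all nonterminals in $\alpha$;
- $A\to B_f$, which pushes the index $f$;
- $A_f\to\alpha$, which pops $f$ and passes the remaining string to all nonterminals in $\alpha$.

Turn each nonterminal into a procedure whose parameter is the index string, kept on a 1-stack above a bottom symbol. The procedure chooses an applicable production and performs its push or pop. It then goes through the right side, reading terminals and calling nonterminals. Successful executions correspond to leftmost derivations, so we obtain the required 2-PDA.

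In a *safe word grammar* of order $k$, letters are terminals of arity one, and words end with a terminal of arity zero. Replace all the rules $F\bar x\to t_1,\dots,F\bar x\to t_r$ for a nonterminal $F$ by the single rule $F\bar x\to\mathsf{or}_r\,t_1\cdots t_r$, where $\mathsf{or}_r$ is a fresh terminal. This gives a deterministic safe scheme. The branches of its tree that reach the end marker correspond to leftmost outermost derivations of the grammar.

By a theorem of Knapik, Niwiński, and Urzyczyn [11], this tree is generated by a deterministic pushdown automaton of order $k$. Follow that automaton along one branch, choosing a child at each $\mathsf{or}_r$, reading the letters met, and accepting at the end marker. This is the required $k$-PDA.

## 4. The Separating Language

For $n,m\ge0$, an *$(n,m)$-matrix* is a word
$$y_1\#\,y_2\#\cdots y_{2^m}\#\qquad\text{with all } y_i\in\{0,1\}^{2^n}.$$
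It has a *clash* if two consecutive rows $y_i,y_{i+1}$ both have a 1 in the same column. Let
$$K=\{a^nb^m\,y : y\text{ is an $(n,m)$-matrix with a clash}\}.$$

**Proposition 4.1.** *The language $K$ is indexed.*

*Proof.* We use indices $\bot,f_0,f_1,h$. A production such as $C\to aC_{f_0}$ abbreviates two productions, one producing $a$ and one pushing $f_0$. The productions
$$S\to C_\bot,\qquad C\to aC_{f_0}\mid aC_{f_1}\mid D,\qquad D\to bD_h\mid P$$
produce $a^nb^m$, followed by $P$ with an index string $h^mw\bot$ (top on the left). Here $w\in\{f_0,f_1\}^n$ is arbitrary, and we view it as the binary address of a column. Next, take
$$M_{f_0}\to MY,\quad M_{f_1}\to YM,\quad Y_{f_0}\to YY,\quad Y_{f_1}\to YY,\quad M_\bot\to1,\quad Y_\bot\to0\mid1.$$
With the string $w\bot$, the nonterminal $Y$ generates all rows of length $2^n$, and $M$ generates those with a 1 in column $w$. Neither generates anything when the topmost index is $h$. Finally, take
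$$Z\to Y\#,\qquad L\to M\#,\qquad F\to M\#,$$
$$Z_h\to ZZ,\qquad L_h\to ZL,\qquad F_h\to FZ,\qquad P_h\to PZ\mid ZP\mid LF.$$
By induction on $j$, with the string $h^jw\bot$:

- $Z$ generates all $(n,j)$-matrices;
- $L$ generates those with a 1 in column $w$ of the last row;
- $F$ generates those with a 1 in column $w$ of the first row;
- $P$ generates those with a clash in column $w$.

Thus the grammar generates $K$. ∎

## 5. Overview of the Proof

Suppose that an unambiguous automaton accepts $K$. We regard $a$ and $b$ as visible and all other letters as hidden. The number of accepting runs with visible word $a^nb^m$ is then the number of $(n,m)$-matrices with a clash. This remains true if we impose a regular condition on the matrix.

Under a suitable regular condition, matrices *without* a clash encode computations of a nondeterministic Turing machine. The matrices are exponentially larger than the visible word, so the parity of their number is too hard for $\oplus\mathrm P$ (Sections 7 and 8).

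We show that the parity of the number of runs is nevertheless in $\oplus\mathrm P$. A run cannot simply be guessed, because it is at least exponentially long, and its stacks may be far larger still. Instead we mark only the places where visible letters are read, and we replace the paths between marks by their types.

The number of paths of a given type between two given endpoints may be enormous, but its parity is definable in MSO in a structure of lower order. This reduces our counting problem to one of the same kind, one order lower, with at most twice as many marks. After a fixed number of steps we reach a finite graph and a linear number of marks.

Parity says nothing about automata that may have several runs on a word. For Theorem 1.2 we use a threshold instead. In Section 9 we construct $d+1$ words that coincide exactly when a computation of exponential size exists. A $d$-ambiguous automaton then has more than $d$ runs on these words exactly when no such computation exists, and this cannot be tested in NP.

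## 6. Types and Counting

Fix a $k$-PDA $\mathcal A$ and a set $\Sigma_0\subseteq\Sigma$ of *visible* letters. The *visible word* of a word is obtained by erasing all other letters. For $x\in\Sigma_0^*$, let $N(x)\in\mathbb N\cup\{\infty\}$ be the number of accepting runs of $\mathcal A$ that read a word with visible word $x$.

**Theorem 6.1.**

*(a) For every $d\ge0$ there is a verifier $V$ such that $\#V(x)>0$ if and only if $N(x)>d$.*

*(b) There is a verifier $V$ such that $\#V(x)\equiv N(x)\pmod 2$ whenever $N(x)$ is finite.*

The remainder of this section proves the theorem. Later sections use only its statement.

### 6.1. Queries

To carry out an induction we need a more general counting problem. Let $\Phi$ be a finite set of formulas with at most two free variables, both first-order. A *$\Phi$-query* consists of a nonempty finite set of variables and a set of *atoms* $\varphi(u,v)$, where $\varphi\in\Phi$ and $u,v$ are variables. A *solution* in a graph is an assignment of vertices to the variables that satisfies all atoms.

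**Definition 6.2.** A graph $G$ is *tame* if for every finite $\Phi$ there are verifiers $V_\exists$ and $V_\oplus$ such that, for every $\Phi$-query $Q$:

- $\#V_\exists(Q)>0$ if and only if $Q$ has a solution in $G$;
- if $Q$ has finitely many solutions in $G$, their number is congruent to $\#V_\oplus(Q)$ modulo 2.

The graph and $\Phi$ are fixed here, and only the query is the input.

Finite graphs are tame, since a verifier can take the assignment as its certificate. Next, suppose that $G$ is tame, and that $G'$ has the same vertices, with edges, colors, and root definable in $G$. Then $G'$ is tame, because formulas about $G'$ translate to formulas about $G$.

The *run tree* $T(\mathcal A)$ has the transitions of $\mathcal A$ as labels and the runs as nodes. The color of a run is the pair consisting of its last state and its last topmost symbol.

**Proposition 6.3.** *The run tree of every $k$-PDA is tame.*

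*Proof of Theorem 6.1 from Proposition 6.3.* The following relations are definable in $T(\mathcal A)$.

- $\mathsf{next}_\sigma(u,v)$, for $\sigma\in\Sigma_0$: the node $v$ is a proper descendant of $u$, the last transition between them reads $\sigma$, and no other transition between them reads a visible letter.
- $\mathsf{end}(u,v)$: the node $v$ is equal to $u$ or descends from it, no transition between them reads a visible letter, and $v$ is accepting.

For $x=\sigma_1\cdots\sigma_n$ consider the query
$$\mathsf{root}(v_0),\quad \mathsf{next}_{\sigma_1}(v_0,v_1),\quad\dots,\quad\mathsf{next}_{\sigma_n}(v_{n-1},v_n),\quad\mathsf{end}(v_n,v).$$
In a solution, $v$ is an accepting run with visible word $x$, and it determines all the $v_i$. Every such run gives a solution. Thus the query has $N(x)$ solutions, which proves (b).

For (a), take $d+1$ disjoint copies of the query, and add atoms saying that the copies of $v$ are pairwise different. ∎

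The main step towards Proposition 6.3 is the following lemma, proved in Sections 6.2–6.4.

**Lemma 6.4.** *The unfolding of a tame graph is tame.*

### 6.2. Definition of Types

Fix a tame graph $G$ with root $g_0$, its unfolding $T$, and a finite set $\Phi$ of formulas about $T$. For $\varphi\in\Phi$, the statement $\varphi(u,v)$ can be written as a sentence about $T$ marked by $\{u\}$ and $\{v\}$. Choose $q$ bounding the quantifier ranks of these sentences.

Let $\mathcal T$ be the finite set of types, and let $\mathsf{comp}$ be the function from Fact 2.1. We extend $\mathsf{comp}$ arbitrarily to arguments that come from no tree.

The *profile* $\pi(g)$ of a vertex $g$ consists of its color and of a tuple indexed by $\Lambda$. At $\lambda$, the tuple gives the type of $\mathrm{Unf}(G,g\cdot\lambda)$ with no marks, or says that $g\cdot\lambda$ is undefined. There are finitely many profiles. By Fact 2.2, having a given profile is definable in $G$. The profile of a node $u$ of $T$ is $\pi(g_0\cdot u)$.

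For a profile $\pi$ and a label $\lambda$ we define a function $s_{\pi,\lambda}\colon\mathcal T\to\mathcal T$. Given $\tau$, it applies $\mathsf{comp}$ to an unmarked root with the color from $\pi$, and to the tuple from $\pi$ with its $\lambda$-th entry replaced by $\tau$.

Suppose that $w=\lambda_1\cdots\lambda_j$ and that $g\cdot w$ is defined. The *effect* of this path is
$$\mathsf{eff}(g,w)=s_{\pi(g),\lambda_1}\circ s_{\pi(g\cdot\lambda_1),\lambda_2}\circ\cdots\circ s_{\pi(g\cdot\lambda_1\cdots\lambda_{j-1}),\lambda_j}.$$
The effect of the empty path is the identity. All effects belong to the finite set $\mathcal F$ of functions from $\mathcal T$ to $\mathcal T$.

**Lemma 6.5.** *Let $T$ be marked, and let $u$ and $uw$ be nodes such that all marks in $T_u$ lie in $T_{uw}$. Then the type of $T_u$ is obtained by applying $\mathsf{eff}(g_0\cdot u,w)$ to the type of $T_{uw}$.*

*Proof.* The nodes on the path from $u$ to $uw$, except possibly the last, are unmarked. So are the subtrees that branch off at these nodes, and hence their types are recorded in the profiles. Apply Fact 2.1 at each of these nodes, from the bottom up. ∎

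### 6.3. Productive Nodes

Fix a $\Phi$-query $Q$ with $n$ variables, and consider an assignment of nodes of $T$ to these variables. A node is *productive* if it is the root, the value of a variable, or the longest common prefix of the values of two variables. The set of productive nodes is closed under longest common prefixes.

The *skeleton* of the assignment is the following finite labelled tree, taken up to isomorphism.

- Its nodes are the productive nodes. Each is labelled by its profile and by the variables assigned to it.
- The parent of a node $v\ne\varepsilon$ is its longest productive proper prefix $u$. Writing $v=u\lambda w$, we label this edge by the pair $(\lambda,\mathsf{eff}(g_0\cdot u\lambda,w))$.

Every skeleton has three properties:

1. each variable occurs at exactly one node;
2. edges leaving the same node have different first components;
3. every node other than the root carries a variable or has at least two children.

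A *$Q$-skeleton* is any finite tree with labels of this kind and with these three properties, whether or not it comes from an assignment. It has at most $2n$ nodes. By property 2, each node is identified by the first components along its path from the root. Thus every $Q$-skeleton has a unique canonical code of polynomial length, and such codes can be recognized in polynomial time.

**Lemma 6.6.** *There is a polynomial-time test on pairs $(Q,S)$, where $S$ is a $Q$-skeleton, such that an assignment is a solution of $Q$ if and only if its skeleton passes the test.*

*Proof.* For each atom $\varphi(u,v)$, mark the values of $u$ and $v$. We compute the types of the marked subtrees rooted at productive nodes, from the bottom up, using only the skeleton.

At each node we apply $\mathsf{comp}$. The color and the marks of the node are known from its label. Consider the entry for a label $\lambda$. If an edge $(\lambda,f)$ leaves the node, then by Lemma 6.5 this entry is $f$ applied to the type already computed at the lower end of the edge. Otherwise there are no marks in direction $\lambda$, and the entry is given by the profile.

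The type computed at the root decides the atom. The test is passed if all atoms are found true. ∎

We call a $Q$-skeleton *good* if it passes this test.

### 6.4. Counting Unproductive Paths

For $\lambda\in\Lambda$, $f\in\mathcal F$, and vertices $g,g'$, let $P_{\lambda,f}(g,g')\in\mathbb N\cup\{\infty\}$ be the number of words $w$ such that
$$g\cdot\lambda w=g'\qquad\text{and}\qquad\mathsf{eff}(g\cdot\lambda,w)=f.$$

**Lemma 6.7.** *The relations "$P_{\lambda,f}(g,g')>0$" and "$P_{\lambda,f}(g,g')$ is finite and odd" are definable in $G$.*

*Proof.* Consider the graph whose vertices are pairs $(g,e)$ with $e\in\mathcal F$, and whose edges are
$$(g,e)\cdot\mu=(g\cdot\mu,\;e\circ s_{\pi(g),\mu})\qquad(\mu\in\Lambda).$$
A set of its vertices can be represented by $|\mathcal F|$ sets of vertices of $G$. Since profiles are definable, formulas about this graph translate to formulas about $G$.

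If $g\cdot\lambda$ is undefined, then $P_{\lambda,f}(g,g')=0$. Otherwise $P_{\lambda,f}(g,g')$ is the number of paths from the *source* $(g\cdot\lambda,\mathrm{id})$ to the *target* $(g',f)$. Let $W$ be the set of vertices that are reachable from the source and from which the target is reachable. This set is definable. It is nonempty exactly when $P_{\lambda,f}(g,g')>0$, which gives the first relation.

If $W$ contains an infinite path, possibly one that repeats vertices, then there are arbitrarily long paths from the source to the target. If it does not, then by König's lemma only finitely many paths start in the source and stay in $W$. In that case $W$ is finite and acyclic. Hence $P_{\lambda,f}(g,g')$ is finite exactly when there is no nonempty subset of $W$ in which every vertex has a successor. This condition is definable.

In the finite case, induction along the acyclic graph shows that there is exactly one set $X\subseteq W$ satisfying
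$$[t\in X]\equiv[t\text{ is the target}]+|\{\mu\in\Lambda: t\cdot\mu\in X\}|\pmod 2\qquad\text{for all }t\in W,$$
where brackets denote truth values. It is the set of vertices of $W$ that have an odd number of paths to the target. The displayed condition is expressible because $\Lambda$ is finite. It remains to say that this set $X$ contains the source. ∎

*Proof of Lemma 6.4.* Fix a $Q$-skeleton $S$. A *placement* of $S$ is a function $\rho$ from the nodes of $S$ to the vertices of $G$ that sends the root to $g_0$, and every node to a vertex with the prescribed profile. We claim that the number of assignments with skeleton $S$ is
$$\sum_{\rho}\ \prod_{(u,v)}P_{\lambda,f}(\rho(u),\rho(v)).\tag{1}$$
The sum ranges over placements. The product ranges over edges $(u,v)$ of $S$, with $(\lambda,f)$ denoting the label of the edge. A product with a zero factor is zero.

Indeed, an assignment with skeleton $S$ determines a placement, and for each edge a word counted by the corresponding factor. Conversely, take a placement and such words. Concatenating the words $\lambda w$ along the branches of $S$ embeds $S$ into $T$, and so defines an assignment. By properties 2 and 3, the productive nodes of this assignment are exactly the images of the nodes of $S$. Its skeleton is therefore $S$. The two constructions are mutually inverse, which proves the claim.

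Define two queries about $G$, both having the nodes of $S$ as variables. Both say that the variables form a placement. In addition:

- $Q^\exists_S$ says, for each edge, that its factor in (1) is positive;
- $Q^\oplus_S$ says, for each edge, that its factor in (1) is finite and odd.

By Lemma 6.7 and the definability of profiles, these are $\Phi'$-queries for a finite set $\Phi'$ that does not depend on $Q$ or $S$. They can be computed from $S$ in polynomial time.

By Lemma 6.6, the number of solutions of $Q$ is the sum of (1) over all good $S$. In particular, $Q$ has a solution if and only if $Q_S^\exists$ has one for some good $S$.

Now suppose that $Q$ has finitely many solutions, and let $S$ be good. Then (1) is finite. Only finitely many of its products are nonzero, and all factors of these products are finite. Hence $Q_S^\oplus$ has finitely many solutions, and their number is congruent to (1) modulo 2.

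Take the two verifiers that tameness of $G$ provides for $\Phi'$. The verifiers for $T$ expect a certificate consisting of the canonical code of a good $Q$-skeleton $S$ and a word $z$, under a fixed injective encoding of pairs. They run the corresponding verifier for $G$ on $(Q^\exists_S,z)$ or on $(Q^\oplus_S,z)$, respectively. By the preceding two paragraphs, they satisfy Definition 6.2. ∎

### 6.5. Raising the Order

*Proof of Proposition 6.3.* We use induction on $k$. The run tree of a 0-PDA is the unfolding of its finite configuration graph, so it is tame by Lemma 6.4.

Let $\mathcal A$ be a $(k+1)$-PDA. We define a $k$-PDA $\mathcal B$ with the same states and stack symbols, including the initial ones. It has three kinds of transitions:

1. all transitions of $\mathcal A$ with operations of order at most $k$;
2. a *saving* transition for every $\mathsf{push}^{k+1}$ transition of $\mathcal A$, with the same name and data, except that it leaves the stack unchanged;
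3. for all states $p,p'$ and symbols $\gamma$, a transition $\mathsf{jump}_{p,\gamma,p'}$, applicable in state $p$ with topmost symbol $\gamma$, that changes the state to $p'$ and leaves the stack unchanged.

A run $v$ of $\mathcal B$ represents a configuration $\mathsf{conf}(v)$ of $\mathcal A$. Its state is the last state of $v$. Its stack is $[s_1,\dots,s_r,s]$, where $s_1,\dots,s_r$ are the $k$-stacks at the saving transitions of $v$, in order, and $s$ is the last stack of $v$.

We build a graph $G$ with the same vertices, root, and colors as $T(\mathcal B)$, whose labels are the transitions $\delta$ of $\mathcal A$.

- If $\delta$ does not perform $\mathsf{pop}^{k+1}$, let $v\cdot\delta=v\delta$ whenever this is a run of $\mathcal B$.
- Suppose that $\delta$ performs $\mathsf{pop}^{k+1}$ and has target state $p'$. Then $v\cdot\delta$ is defined when the color of $v$ matches the source state and symbol of $\delta$, and $v$ contains a saving transition. Let $u$ be the prefix of $v$ before its last saving transition, and let $(p,\gamma)$ be the color of $u$. We put $v\cdot\delta=u\,\mathsf{jump}_{p,\gamma,p'}$.

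In both cases, $v\cdot\delta$ is defined exactly when $\delta$ is executable in $\mathsf{conf}(v)$, and $\mathsf{conf}(v\cdot\delta)$ is the resulting configuration. The root represents the initial configuration. The color of $v$ consists of the state and the topmost symbol of $\mathsf{conf}(v)$. Therefore $\mathrm{Unf}(G)=T(\mathcal A)$.

The edges of $G$ are definable in $T(\mathcal B)$, which is tame by the induction hypothesis. Hence $G$ is tame, and so is $T(\mathcal A)$ by Lemma 6.4. ∎

## 7. Computation Tables

In this section we construct a counting function that escapes both parts of Theorem 6.1.

For a finite set $\Delta$, a *tile* is an element of $\Delta\times\Delta$. We call its components *upper* and *lower*. For a word $y$ of tiles, $\mathsf{up}(y)$ and $\mathsf{lo}(y)$ are the words of its upper and lower components. An *$(n,m)$-table* is a word $y_1\#\cdots y_{2^m}\#$ in which every $y_i$ consists of $2^n$ tiles. It is *consistent* if $\mathsf{lo}(y_i)=\mathsf{up}(y_{i+1})$ for all $i<2^m$.

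**Lemma 7.1.** *There are a set $\Delta$ and a regular language $R$ with the following property. Let $t(n)$ be the number of consistent $(n,2n)$-tables in $R$. Then for every verifier $V$ there is some $n\ge1$ such that $t(n)=\#V(1^n)$.*

*Proof.* Fix a standard enumeration $V_0,V_1,\dots$ of deterministic one-tape Turing machines. We describe a nondeterministic one-tape machine $\mathcal M$. It starts on a blank tape of $2^n$ cells, $n\ge1$, whose two ends are marked, and it never leaves this tape.

1. It computes $n$ by repeated sweeps, each crossing out every second remaining cell.
2. It computes the exponent $e$ of 2 in $n$, and the number $b=2^{\lfloor\sqrt n\rfloor}$.
3. It writes down an arbitrary word $z\in\{0,1\}^*$ of length at most $b$, in exactly one way for each $z$.
4. It simulates $b$ steps of $V_e$ on $(1^n,z)$, and accepts if $V_e$ has accepted by then.

Only step 3 is nondeterministic. If $\mathcal M$ runs out of space, it rejects. By convention, a halting configuration is its own unique successor.

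Step 1 takes $O(n2^n)$ time, and the other steps take time and space $2^{O(\sqrt n)}$. So for large $n$ the tape suffices, and every computation halts within $4^n$ steps.

Encode configurations as words of length $2^n$ over an alphabet $\Delta$, attaching the state to the scanned cell. Let $R$ consist of the words $y_1\#\cdots y_r\#$ such that:

- $\mathsf{lo}(y_i)$ is a successor configuration of $\mathsf{up}(y_i)$, for every $i$;
- $\mathsf{up}(y_1)$ is an initial configuration;
- $\mathsf{lo}(y_r)$ is an accepting configuration.

This language is regular. Its consistent $(n,2n)$-tables correspond bijectively to accepting computations of length $4^n$ on a tape of $2^n$ cells.

We may assume that the given verifier has one tape, so it is some $V_e$. Take a large $n$ in which 2 has exponent $e$. Then $b$ exceeds the polynomial bound of the verifier. Hence $\mathcal M$ has exactly one accepting computation for each $z$ such that $V_e$ accepts $(1^n,z)$, and no others. ∎

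## 8. Why $K$ Cannot Be Recognized Unambiguously

We first express consistency as absence of clashes. Identify $\Delta$ with $\{1,\dots,\ell\}$, and choose $\kappa$ with $2^\kappa\ge3\ell$. A *block* is a word of $2^\kappa$ bits, made of three fields of $\ell$ bits and a padding of zeros. The fields are numbered modulo 3.

A tile $(u,v)$ in row $i$ is encoded by the following block:

- field $i$ has a 1 only at position $v$;
- field $i-1$ has a 1 at every position except $u$;
- field $i+1$ consists of zeros.

Compare this block with the block of a tile $(u',v')$ in row $i+1$. In field $i+1$ the upper block is zero. In field $i-1$, which is field $i+2$, the lower block is zero. In field $i$ the two blocks have a common 1 exactly when $v\ne u'$.

Thus the encoding sends $(n,m)$-tables injectively to $(n+\kappa,m)$-matrices, and a table is consistent if and only if its code has no clash. Let $\widehat R$ be the set of codes of words from $R$. It is regular, because the encoding is computed by a finite transducer. The $(n+\kappa,m)$-matrices in $\widehat R$ are exactly the codes of the $(n,m)$-tables in $R$.

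*Proof of Theorem 1.1.* By Proposition 4.1 and Section 3, it remains to show that no unambiguous $k$-PDA accepts $K$.

Suppose that one does. Its product with a deterministic finite automaton is an unambiguous $k$-PDA accepting $K\cap a^*b^*\widehat R$. We apply Theorem 6.1 to this product, with visible letters $a$ and $b$.

Put $x_n=a^{n+\kappa}b^{2n}$, and let $r(n)$ be the number of all $(n,2n)$-tables in $R$. By unambiguity, $N(x_n)$ is the number of $(n+\kappa,2n)$-matrices in $\widehat R$ that have a clash. That is,
$$N(x_n)=r(n)-t(n).$$
This number is finite. So Theorem 6.1(b) gives a verifier $V$ with $\#V(x_n)\equiv r(n)-t(n)\pmod2$.

The parity of $r(n)$ is computable in time polynomial in $n$. To see this, take a deterministic finite automaton for $R$. Let $E$ be the sum of its transition matrices over all tiles, and let $E_\#$ be its transition matrix for $\#$. Then $r(n)$ is a sum of entries of
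$$\bigl(E^{2^n}E_\#\bigr)^{2^{2n}},$$
and this matrix is computed modulo 2 with $3n$ squarings and one further multiplication.

Define a verifier $V'$ as follows. It accepts $(1^n,0z)$ if $V$ accepts $(x_n,z)$. It accepts $(1^n,1)$ if $r(n)$ is even. It accepts nothing else. For every $n$ we obtain
$$\#V'(1^n)\equiv\bigl(r(n)-t(n)\bigr)+\bigl(r(n)+1\bigr)\equiv t(n)+1\pmod 2.$$
This contradicts Lemma 7.1. ∎

## 9. Why No Degree of Ambiguity Suffices

We keep $\Delta$, $R$, and $t$ from Lemma 7.1. We now define two words that are equal exactly when $R$ contains a consistent table of a given size.

Encode the elements of $\Delta$ by distinct bit strings of the same positive length. For a table $y=y_1\#\cdots y_{2^m}\#$, let $h_y(0)$ and $h_y(1)$ be the codes of the reversals of
$$\mathsf{lo}(y_1)\cdots\mathsf{lo}(y_{2^m-1})\qquad\text{and}\qquad\mathsf{up}(y_2)\cdots\mathsf{up}(y_{2^m}),$$
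respectively. We extend $h_y$ to a morphism of $\{0,1\}^*$. For $m\ge1$, the words $h_y(0)$ and $h_y(1)$ have the same positive length. They are equal exactly when $y$ is consistent.

Fix an order on tiles, and let $y^{(1)},\dots,y^{(r)}$ be all the $(n,m)$-tables in $R$, in lexicographic order. For $\beta\in\{0,1\}$ put
$$W_{n,m}(\beta)=h_{y^{(r)}}\bigl(\cdots h_{y^{(2)}}(h_{y^{(1)}}(\beta))\cdots\bigr).$$
If $r=0$, this is just $\beta$.

**Lemma 9.1.** *For $n\ge1$, we have $W_{n,2n}(0)=W_{n,2n}(1)$ if and only if $t(n)>0$.*

*Proof.* If no table in the list is consistent, then every $h_{y^{(j)}}$ is injective, and so is their composition.

Suppose that $y^{(j)}$ is consistent. The first $j-1$ morphisms send 0 and 1 to two words of equal length. The morphism $h_{y^{(j)}}$ sends any two words of equal length to the same word. ∎

Let $c$ be a new letter, and define
$$L_d=\bigl\{a^nb^m\,(W_{n,m}(1)\,c)^i\,(W_{n,m}(0)\,c)^{d-i}: n,m\ge0,\ 0\le i\le d\bigr\},$$
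$$L_\infty=\bigl\{a^nb^m\,W_{n,m}(\beta_1)\,c\cdots W_{n,m}(\beta_j)\,c: n,m,j\ge0,\ \beta_1,\dots,\beta_j\in\{0,1\}\bigr\}.$$

**Lemma 9.2.** *The language $L_d$ is accepted by a $(d+1)$-ambiguous 5-PDA, and $L_\infty$ is accepted by a 5-PDA.*

*Proof.* A *generator* is a PDA in which at most one transition applies in each configuration. We think of the letters it reads as being printed. We build three generators, each started with a stack whose only 1-stack is $\bot a^nb^m$.

*Step 1: the shape of a table.* The generator $\mathcal G_1$ has two procedures, each with a 1-stack as its parameter.

- $\mathsf{Rows}$: if the topmost symbol is $b$, pop it and call $\mathsf{Rows}$ twice. Otherwise call $\mathsf{Cells}$ and print $\#$.
- $\mathsf{Cells}$: if the topmost symbol is $a$, pop it and call $\mathsf{Cells}$ twice. Otherwise print $\square$.

Calling $\mathsf{Rows}$ prints $(\square^{2^n}\#)^{2^m}$. This generator has order 2.

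*Step 2: the list of tables.* The generator $\mathcal G_2$, of order 4, tries all ways of replacing the symbols $\square$ by tiles, by backtracking. It first writes a note "bottom" and performs $\mathsf{push}^3$. It then simulates $\mathcal G_1$ on the topmost 2-stack, suppressing the output of $\mathcal G_1$.

After each symbol printed by $\mathcal G_1$, it writes a note and performs $\mathsf{push}^3$. The note contains the current state of $\mathcal G_1$, together with $\#$ if that was the printed symbol, or with the least tile otherwise. When $\mathcal G_1$ stops, the notes on the saved 2-stacks spell an $(n,m)$-table $y$.

The generator can scan $y$ from right to left without destroying it. It performs $\mathsf{push}^4$, then $\mathsf{pop}^3$ repeatedly until it sees "bottom", and finally $\mathsf{pop}^4$. During a scan, a nested scan of the same kind tells whether the current row is the first one. One scan decides whether $y\in R$. If so, two more scans print $h_y(0)$ and $h_y(1)$, followed by two different separators. We call this part of the output the *entry* of $y$.

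Next, $\mathcal G_2$ performs $\mathsf{pop}^3$ until it finds a note with a tile that is not the greatest one. It replaces this tile by the next one, performs $\mathsf{push}^3$, and resumes $\mathcal G_1$ from the recorded state. If it finds "bottom" instead, it stops. Altogether, it prints the entries of $y^{(1)},\dots,y^{(r)}$, in this order.

*Step 3: composing the morphisms.* We define procedures whose parameter is a stack of $\mathcal G_2$. The state of $\mathcal G_2$ is kept in the local state, and its output is inspected but not printed.

- $\mathsf{Word}(\beta)$ is called when $\mathcal G_2$ is between entries, and it continues to run $\mathcal G_2$. If $\mathcal G_2$ stops without another entry, the procedure prints $\beta$. Otherwise it runs $\mathcal G_2$ through the next entry, say that of $y$, and calls $\mathsf{Skip}(\beta')$ after each bit $\beta'$ of $h_y(\beta)$.
- $\mathsf{Skip}(\beta')$ runs $\mathcal G_2$ to the end of the current entry and then calls $\mathsf{Word}(\beta')$.

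Parameters are passed by value, so a call does not disturb the simulation in the caller. By induction on the number of remaining entries, a call of $\mathsf{Word}(\beta)$ made just before the entry of $y^{(j)}$ prints $h_{y^{(r)}}(\cdots h_{y^{(j)}}(\beta)\cdots)$. At the initial configuration of $\mathcal G_2$ it therefore prints $W_{n,m}(\beta)$. This generator has order 5.

The automaton for $L_d$ chooses $i$, and reads $a^nb^m$ while storing it on the stack. It then calls $\mathsf{Word}(1)$ $i$ times and $\mathsf{Word}(0)$ $d-i$ times, reading $c$ after each call, and accepts. For a given word and a given $i$ there is at most one accepting run, so the automaton is $(d+1)$-ambiguous.

The automaton for $L_\infty$ instead chooses the bits $\beta_1,\beta_2,\dots$ one at a time, and chooses when to stop. ∎

*Proof of Theorem 1.2.* In view of Lemma 9.2, it suffices to show that no $d$-ambiguous $k$-PDA accepts $L_d$ or $L_\infty$.

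Suppose that such an automaton exists. Make $a$, $b$, and $c$ visible, and put $x_n=a^nb^{2n}c^d$ for $n\ge1$. Lemma 9.1 gives two cases, valid for either language.

- If $t(n)>0$, the language contains exactly one word with visible word $x_n$. Hence $N(x_n)\le d$.
- If $t(n)=0$, it contains at least $d+1$ different words with visible word $x_n$. Hence $N(x_n)>d$.

Applying the verifier from Theorem 6.1(a) to $x_n$, we obtain a verifier $V$ such that, for all $n\ge1$,
$$\#V(1^n)>0\iff t(n)=0.$$
Thus $\#V(1^n)\ne t(n)$ for every $n\ge1$, contrary to Lemma 7.1. ∎
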